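\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{The Width of the $\pi^+\pi^-$ Atom at Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In QCD with photons, the relation between the width of the $\pi^+\pi^-$ atom
and the $\pi\pi$ scattering amplitude is known at next-to-leading order in
isospin breaking. We derive it at next-to-next-to-leading order, for the decay
of every $S$-state into two neutral pions. The formula involves on-shell
quantities only and does not rely on the chiral expansion. Together with the
two-photon channel, it gives the total width of the ground state with a
relative error of third order. The new terms in the bound-state correction
factor amount to $1.1\times10^{-3}$.
\end{abstract}

\maketitle

The DIRAC collaboration has found a lifetime of $3.15$~fs for the $\pi^+\pi^-$
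atom, with an error of about $9\%$~\cite{DIRAC}. Nearly all of these atoms
annihilate into $\pi^0\pi^0$. In first approximation the rate is proportional
to $(a_0-a_2)^2$, where $a_I$ are the $S$-wave $\pi\pi$ scattering
lengths~\cite{Deser}. The measurement thus tests the prediction
$a_0-a_2=0.265\pm0.004$ of chiral perturbation theory (ChPT) combined with the
Roy equations~\cite{CGL}.

The test requires the relation between the width and the scattering amplitude
in the presence of isospin breaking. If $\alpha$ and $(m_d-m_u)^2$ are counted
as quantities of order $\delta$, the width starts at order $\delta^{7/2}$.
Gall, Gasser, Lyubovitskij and Rusetsky~\cite{GGLR} obtained all terms of order
$\delta^{9/2}$. They dropped the following order, expecting it to be
negligible. The purpose of this letter is to calculate that order. Our result
includes all terms through $\delta^6$, and the remainder is of order
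$\delta^{13/2}$.

We first recall what is known. The first-order corrections were studied with
relativistic bound-state equations~\cite{BS} and with non-relativistic
Lagrangians~\cite{NR}. The complete formula of Ref.~\cite{GGLR} was analyzed in
detail in Ref.~\cite{GLRG}. Schweizer extended it to all $S$-states and to the
level shifts~\cite{Schweizer}; see Ref.~\cite{Review} for a review. To our
knowledge, no complete order has been added since. The leading Coulomb
logarithms can be summed, as was recently done for protonium~\cite{HR}, but
this supplies only one of the second-order terms.

Several tools that we use come from other settings. In potential scattering,
the levels follow from a Coulomb-modified reaction matrix and can be expanded
to any order in the scattering length~\cite{Trueman}. Todorov~\cite{Todorov}
gave a simple relativistic equation for two charged scalars. Its
energy-dependent coupling also appears in the potential model of the
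$\pi^+\pi^-$ atom in Ref.~\cite{Gashi}. In work on heavy quarks near threshold,
the $S$-wave Breit problem was reduced to a Coulomb problem with shifted energy
and coupling, plus a $1/r^2$ term~\cite{top}. What we add is the demonstration
that a two-channel Coulomb problem describes the pion system in field theory
through second order, the matching of its parameters to relativistic
amplitudes, and the resulting formula for the width.

As in Ref.~\cite{GGLR}, the framework is two-flavor QCD with photons and
without leptons. The $\pi^0$ is treated as stable, that is, vertices of odd
intrinsic parity are omitted. We write $M=M_{\pi^+}$, $m=M_{\pi^0}$ and
$\Delta=M^2-m^2$, which is of order $\delta$. Order symbols hold up to
logarithms. The width of the $nS$ state will be given in the form
\begin{equation}\label{width}
\Gamma_{n,2\pi^0}=\frac{2\alpha^3}{9n^3}\,p_n^\star\,\mathcal{A}^2\,(1+K_n),
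\qquad
p_n^{\star\,2}=\Delta-\frac{M^2\alpha^2}{4n^2}-\frac{M^2\alpha^3a}{2n^3}.
\end{equation}
Here $\mathcal{A}$ and $a$ are threshold amplitudes for
$\pi^+\pi^-\to\pi^0\pi^0$ and $\pi^+\pi^-\to\pi^+\pi^-$. They are defined in
Eqs.~(\ref{matchA}) and (\ref{matchX}) and reduce to $|a_0-a_2|$ and
$(2a_0+a_2)/3$ in the isospin limit. We determine $K_n$ up to terms of order
$\delta^3$.

The argument has four steps. We identify the interactions that matter at this
accuracy, solve the corresponding two-channel problem, locate its poles, and
match its parameters to the relativistic theory.

We use the non-relativistic effective theory~\cite{CL} in the Coulomb gauge,
with its standard power counting~\cite{counting}. In the center-of-mass frame,
let
\begin{equation}
s=z^2=4(M^2+p^2)=4(m^2+q^2),\qquad v=2p/z,\qquad v_0=2q/z .
\end{equation}
We keep all local four-pion interactions, with any number of derivatives. They
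contain the strong force, hard photons and the charge radius. They also contain
the annihilation into two photons, which gives them imaginary parts of order
$\alpha^2$.

To order the remaining, long-range interactions, we assign \emph{degree} one to
$\alpha$, to $v$ and to $1/(Mr)$. In the atom, a correction of degree $N$ is
$O(\alpha^N)$. In scattering it is a sum of terms $\alpha^jv^{N-j}$. Let $k$
stand for the momenta of the charged pions. A term $\alpha^jk^h/M^{h+2}$ in the
potential then has degree $j+h+1$ relative to the Coulomb potential. The
following contributions occur.

(i) The kinetic energy and one-photon exchange give corrections of degree
$2,4,\ldots$.

(ii) Coulomb photons are instantaneous, so with minimal couplings they only
generate ladders. An irreducible graph with two or more photons must contain a
transverse photon or a non-minimal coupling, and either costs at least $1/M^2$.
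Hence $j\ge2$, $h\ge0$, and the degree is at least three. The first such term
is $\alpha^2\ln k/M^2$.

(iii) Photons of energy $\omega\sim Mv^2$ couple to the dipole moment of the
pair. They cost $\alpha(\omega r)^2\sim\alpha v^2$, which has degree three.
Loops of soft photons, $\omega\sim Mv$, around a single four-pion vertex have
no scale and vanish.

(iv) Charge conjugation forbids the intermediate state $\pi^0\pi^0\gamma$. In
the state $\pi^0\pi^0\gamma\gamma$, photons with $\omega\sim\delta M$ are
emitted by a charged pair of size $r\sim(M\omega)^{-1/2}$, at a cost
$[\alpha(\omega r)^2]^2=O(\delta^4)$. The van der Waals force between the
neutral pions is of relative order $\alpha^2v_0^4=O(\delta^4)$.

Through degree two, the neutral pions therefore move freely between local
interactions. The charged pions obey the Breit Hamiltonian
\begin{equation}\label{Breit}
H=2M+\frac{\mathbf{P}^2}{M}-\frac{\alpha}{r}-\frac{\mathbf{P}^4}{4M^3}
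-\frac{\alpha}{2M^2}\,\mathcal{O},\qquad
\mathcal{O}=P^i\,\frac{\delta^{ij}+\hat r^i\hat r^j}{r}\,P^j ,
\end{equation}
with $\mathbf{P}=-i\nabla$. The last term comes from transverse photons, which
could be omitted in Ref.~\cite{GGLR}.

We now simplify the Schr\"odinger equation at $r>0$. Put
$\Psi=Y_{lm}\,u(r)/r$, $\Lambda=l(l+1)$, $E=z-2M$ and $U=M(E+\alpha/r)$. In the
last two terms of Eq.~(\ref{Breit}) we may use $\mathbf{P}^2\Psi=U\Psi$, with
an error of degree four. Their action on $u$ becomes
\begin{align}
\mathbf{P}^4&\to U^2u+2M\alpha\Big(\frac{u'}{r^2}-\frac{u}{r^3}\Big),
\nonumber\\
\mathcal{O}&\to-\frac{2u''}{r}+2\Big(\frac{u'}{r^2}-\frac{u}{r^3}\Big)
+\frac{\Lambda u}{r^3}
\;\to\;\frac{2Uu}{r}+2\Big(\frac{u'}{r^2}-\frac{u}{r^3}\Big)
-\frac{\Lambda u}{r^3}.
\end{align}
Since $p^2=ME+E^2/4$, the radial equation reads
\begin{equation}\label{radial}
u''+\frac{3\alpha}{2M}\Big(\frac{u'}{r^2}-\frac{u}{r^3}\Big)
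+\Big[p^2+\frac{2\gamma}{r}+\frac{5\alpha^2}{4r^2}
-\Lambda\Big(\frac1{r^2}+\frac{\alpha}{2Mr^3}\Big)\Big]u=0 ,
\end{equation}
with $2\gamma=\alpha(M+3E/2)$. To the same accuracy we take
\begin{equation}
2\gamma=\alpha\,\frac{s-2M^2}{z},\qquad
\eta\equiv\frac{\gamma}{p}=\frac{\alpha(1+v^2)}{2v}.
\end{equation}
The substitution $u=e^{3\alpha/(4Mr)}w$ removes the second term of
Eq.~(\ref{radial}). In the variable $\rho=r-\alpha/(4M)$ we are left with
Todorov's equation,
\begin{equation}\label{Todorov}
w''+\Big[p^2+\frac{2\gamma}{\rho}+\frac{\alpha^2-\Lambda}{\rho^2}\Big]w=0 .
\end{equation}
In the $S$-wave, a second translation removes the $1/\rho^2$ term as well:
\begin{equation}\label{Coulomb}
w''+\Big[p^2+\frac{2\gamma}{x}\Big]w=0,\qquad x=\rho-\frac{\alpha}{M}.
\end{equation}
Each of these three transformations is of degree two, so that its square is
negligible. Outside the range of the strong force, the $S$-wave is thus a pure
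Coulomb wave through second order.

The local interactions supply the boundary condition for Eq.~(\ref{Coulomb}).
To find it, we regulate the theory by smoothing all interactions inside a
radius $r_0\sim1/M$. The choice of regulator only affects the values of the
local couplings~\cite{CL}. Let $\varphi$ and $\theta$ be the solutions of
Eq.~(\ref{Coulomb}) with
\begin{equation}
\varphi=x+O(x^2),\qquad
\theta=1-2\gamma x\,[\ln(zx/2)+\gamma_E-1]+O(x^2),
\end{equation}
where $\gamma_E$ is Euler's constant. The coefficients of their Frobenius
series are polynomials in $p^2$, $\gamma$ and $\ln z$, and both solutions are
analytic in $s$ at threshold. For $r>r_0$ the radial functions in the two
channels are
\begin{equation}
w_+=c_+\theta+d_+\varphi,\qquad w_0=c_0\cos qr+d_0\,\frac{\sin qr}{q}.
\end{equation}
The inner problem is posed on a finite interval, with coefficients analytic in
$s$. Its two regular solutions are therefore analytic in $s$. The same holds
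for the vectors $c$ and $d$, which are Wronskians evaluated at $r_0$. It
follows that
\begin{equation}\label{bc}
c=\frac{2}{z}\,R(s)\,d ,
\end{equation}
where the $2\times2$ matrix $R$ has no branch point at either threshold. It has
no nearby pole either, because it is finite in the isospin limit, see
Eq.~(\ref{iso}).

The outgoing Coulomb wave is a Whittaker function. Its expansion at small $x$
gives
\begin{align}
f&=\Gamma(1-i\eta)\,W_{i\eta,1/2}(-2ipx)=\theta+\frac z2\,J\,\varphi,
\nonumber\\
J&=iv-\alpha(1+v^2)\,\big[\psi(1-i\eta)+\gamma_E+\ln(-2iv)\big],\label{J}
\end{align}
with $\psi=\Gamma'/\Gamma$. At large $x$ one has $f\to Ce^{i\Phi}$ and
$\varphi\to\sin\Phi/(Cp)$, where $\Phi=px+\eta\ln2px+\chi$ and
\begin{equation}
\chi=\arg\Gamma(1-i\eta),\qquad
C^2=\frac{2\pi\eta}{1-e^{-2\pi\eta}}=\frac{\im J}{v}.
\end{equation}
We write each radial function as a regular wave plus an outgoing one and impose
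Eq.~(\ref{bc}). This gives the $S$-matrix
\begin{equation}\label{S}
S=\Omega\,(1+2iD\tau D)\,\Omega,\qquad
\tau=R+R\,\mathrm{diag}(J,iv_0)\,\tau ,
\end{equation}
with $D=\mathrm{diag}(C\sqrt v,\sqrt{v_0})$ and
$\Omega=\mathrm{diag}(e^{i\chi-i\alpha p/M},1)$. The phase $-\alpha p/M$
arises because we refer all partial waves to the same variable $\rho$. Time
reversal implies that $R$ is symmetric. Unitarity implies that it is real,
apart from the two-photon contribution $\im R=O(\alpha^2)$. Summing the neutral
loops first, we obtain
\begin{equation}\label{tau}
\tau_{++}=\frac{X}{1-XJ},\qquad \tau_{+0}=\frac{B}{1-XJ},\qquad
\tau_{00}=\frac{R_{00}}{1-iv_0R_{00}}+\frac{B^2}{J^{-1}-X},
\end{equation}
where
\begin{equation}\label{BX}
B=\frac{R_{+0}}{1-iv_0R_{00}},\qquad X=R_{++}+iv_0R_{+0}B .
\end{equation}
Near the charged threshold $\im X=O(\delta^{1/2})$. We set $a=\re X(4M^2)$.

The interactions of degree three and higher affect these formulae in two ways.
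Their contribution from $r\sim r_0$ is analytic in $s$ and is absorbed in $R$.
The rest changes $C$ and $J$ by relative amounts of degree at least three. At
the bound-state poles of $J$, this means a displacement of order $\alpha^5$ and
a relative change of order $\alpha^3$ in the residue and in the regular part.

We turn to the poles of $S$, which lie at $XJ=1$. Below the charged threshold,
put $v=i\lambda$ and $\nu=i\eta=\alpha(1-\lambda^2)/(2\lambda)$. The identity
$\psi(1-\nu)=\psi(\nu)+\pi\cot\pi\nu$ yields
\begin{align}
J&=-\alpha(1-\lambda^2)\big[\pi\cot\pi\nu+g(\nu)+O(\alpha^2)\big],\qquad
g(\nu)=\psi(\nu)+\gamma_E+\frac1{2\nu}+\ln\frac{\alpha}{\nu},\nonumber\\
z&=\frac{2M}{\sqrt{1+\lambda^2}}
=2M-\frac{M\alpha^2}{4\nu^2}+\frac{11M\alpha^4}{64\nu^4}+O(\alpha^6).
\label{znu}
\end{align}
With $\nu=n-\mu$ and $y=\alpha(1-\lambda^2)X$, the pole condition becomes
$\pi\cot\pi\mu=1/y+g(n-\mu)+O(\alpha^2)$. Its solution is
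\begin{equation}
\mu=y-g(n)\,y^2+\Big[g(n)^2+g'(n)-\frac{\pi^2}{3}\Big]y^3+O(\alpha^4).
\end{equation}
Let $z_n$ be the value of $z$ at $\nu=n$. From Eq.~(\ref{znu}),
\begin{equation}
z-z_n=-\frac{M\alpha^2}{2n^3}\Big[\Big(1-\frac{11\alpha^2}{8n^2}\Big)\mu
+\frac{3\mu^2}{2n}+\frac{2\mu^3}{n^2}+O(\alpha^4)\Big].
\end{equation}
We combine the last two equations and use
$\lambda^2=\alpha^2/(4n^2)+O(\alpha^3)$. The pole then solves $z=Z(X(z))$,
where
\begin{align}
Z(X)&=z_n-\frac{M\alpha^3}{2n^3}\Big[\Big(1-\frac{13\alpha^2}{8n^2}\Big)X
-\alpha L_nX^2+\alpha^2Q_nX^3+O(\alpha^3)\Big],\label{Z}\\
L_n&=\psi(n)+\gamma_E-\frac1n+\ln\frac{\alpha}{n},\qquad
Q_n=L_n^2+\psi'(n)-\frac{\pi^2}{3}-\frac1n-\frac{3}{4n^2}.\label{LQ}
\end{align}
The coefficients $L_n$ and $Q_n$ belong to the non-relativistic
expansion~\cite{Trueman}. The omitted interactions add to $z_n$ a Lamb shift of
order $\alpha^5$. It is independent of $X$ and will not matter.

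The partial width is the modulus of the residue of $S_{00}$ in the variable
$z$. Since $Z$ is the inverse of the function $z\mapsto1/J$, Eqs.~(\ref{S}) and
(\ref{tau}) give
\begin{equation}\label{residue}
\Gamma_{n,2\pi^0}=\frac{2\,|v_0|\,|B|^2\,|Z'(X)|}{|1-Z'(X)\,dX/dz|},
\end{equation}
evaluated at the pole, where $\im z=O(\delta^{7/2})$. We expand the four
factors up to relative errors $O(\delta^3)$.

In the denominator, $dX/dz=iB^2dv_0/dz+O(1)$. This has an imaginary part of
order $\delta^{-1/2}$ and a real part of order one. The factor $Z'$ is
$O(\alpha^3)$ and is real up to relative order $\delta^{3/2}$. The denominator
is therefore $1+O(\delta^3)$. In the numerator, $\im X$ enters $|Z'|$ only
through $(\alpha\,\im X)^2=O(\delta^3)$, and $\re X=a+O(\delta^2)$. Thus
\begin{equation}\label{Zprime}
2|Z'|=\frac{M\alpha^3}{n^3}\Big[1-\frac{13\alpha^2}{8n^2}-2\alpha aL_n
+3\alpha^2a^2Q_n+O(\delta^3)\Big].
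\end{equation}
Equation~(\ref{Z}) also gives $\re q^2=p_n^{\star\,2}+O(\delta^4)$ and
$\im q^2=O(\delta^{7/2})$, so that
\begin{equation}\label{v0}
|v_0|=\frac{p_n^\star}{M}\Big[1+\frac{\alpha^2}{8n^2}+O(\delta^3)\Big].
\end{equation}
The strong level shift has to be kept in $p_n^\star$, because
$\alpha^3M^2/\Delta$ is of second order.

It remains to move $|B|^2$ from the pole to the threshold. We have
$|1-iv_0R_{00}|^2=1+|v_0R_{00}|^2+2\,\im(v_0R_{00})$. Between threshold and
pole, both $v^2$ and $|v_0|^2$ change by $-\alpha^2/(4n^2)+O(\delta^3)$, while
$\im(v_0R_{00})$ changes by $O(\delta^3)$. Hence
\begin{equation}\label{Bpole}
|B|^2=|B(4M^2)|^2\Big[1-\frac{\beta\alpha^2}{4n^2}+O(\delta^3)\Big],\qquad
\beta=\frac{2}{R_{+0}}\frac{dR_{+0}}{dv^2}-R_{00}^2 ,
\end{equation}
where $\beta$ may be evaluated at threshold in the isospin limit.

The last step is the matching. The width depends on three parameters: $\beta$,
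$a$ and $|B(4M^2)|$. They are needed with zero, one and two virtual photons,
respectively.

In the isospin limit, the partial waves are $t_I=R^I/(1-ivR^I)$. With the usual
expansion $\re t_I=a_I+b_I\,p^2/M^2+\ldots$, we have
\begin{gather}
R^I=a_I+(b_I+a_I^3)\,v^2+\ldots,\nonumber\\
R_{++}=\frac{2R^{I=0}+R^{I=2}}{3},\quad
R_{+0}=\frac{\sqrt2\,(R^{I=2}-R^{I=0})}{3},\quad
R_{00}=\frac{R^{I=0}+2R^{I=2}}{3},\label{iso}
\end{gather}
and therefore
\begin{equation}\label{beta}
\beta=2\,\frac{b_0-b_2+a_0^3-a_2^3}{a_0-a_2}-\frac{(a_0+2a_2)^2}{9}.
\end{equation}

For the other two parameters, we expand in the number of photons at fixed $v$,
keeping the physical pion masses, and then expand in $v$. The symbol
$[\ldots]_{\rm thr}$ denotes the term that contains neither a power of $v$ nor
a power of $\ln2v$.

Consider $\pi^+\pi^-\to\pi^+\pi^-$ at first order in $\alpha$. The Coulomb
phases of Eq.~(\ref{Todorov}) sum to the invariant amplitude
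$T_C=8\pi\alpha(s-2M^2)/(-t)$. According to Eq.~(\ref{S}), the $S$-wave adds
\begin{equation}\label{elNR}
16\pi\,\frac{S_{++}-e^{2i\chi}}{2iv}
=16\pi\,e^{2i\chi}\,\big[C^2\tau_{++}-\alpha+O(\alpha v)\big].
\end{equation}
The short-range parts of the higher waves vanish at threshold. In the
relativistic theory, the same amplitude is the sum of the one-photon
irreducible part $\bar T$ and of one-photon exchange. The $s$-channel photon
contributes to the $P$-wave only. With the pion form factor
$F_V=1+\langle r^2\rangle t/6+\ldots$, the $t$-channel photon gives
\begin{equation}\label{elR}
4\pi\alpha F_V(t)^2\,\frac{2s-4M^2+t}{-t}
=T_C-16\pi\alpha\Big(\frac14+\frac{M^2\langle r^2\rangle}{3}\Big)+O(v^2).
\end{equation}
Define $a_{\rm el}=[\bar T]_{\rm thr}/(16\pi)$, with the Coulomb phase removed
from $\bar T$. Up to normalization, this is the elastic threshold amplitude of
Refs.~\cite{Schweizer,Review}. From $C^2=1+\pi\alpha/(2v)+\ldots$ and
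$J=iv-\alpha\ln2v+i\pi\alpha/2+\ldots$, we find
$[C^2\tau_{++}]_{\rm thr}=X+i\pi\alpha X^2$. Comparison of Eqs.~(\ref{elNR})
and (\ref{elR}) then yields
\begin{equation}\label{matchX}
X(4M^2)=a_{\rm el}-i\pi\alpha\,a_{\rm el}^2
+\alpha\Big(\frac34-\frac{M^2\langle r^2\rangle}{3}\Big)+O(\alpha^2),
\qquad a=\re X(4M^2).
\end{equation}
The remainder changes the width at relative order $\delta^3$.

Finally, let $T$ be the $S$-wave projection of the relativistic amplitude for
$\pi^+\pi^-\to\pi^0\pi^0$. Its modulus is free of the Coulomb phase.
Equations~(\ref{S}) and (\ref{tau}) state that
\begin{equation}\label{factor}
\frac{|T|^2\,|1-XJ|^2}{C^2}=2\,(16\pi)^2\,|B(s)|^2 ,
\end{equation}
up to corrections of degree three or more. These include the soft-photon
divergence, which is proportional to $\alpha v^2$. A term $\alpha^jv^{N-j}$
with $N\ge3$ and $j\le2$ vanishes at threshold. The left-hand side, expanded
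through $\alpha^2$, therefore has a finite limit at $v=0$. At this order $J$ is
no more singular than $\alpha^2/v$, so $X$ may be replaced by its threshold
value~(\ref{matchX}). We define
\begin{equation}\label{matchA}
\mathcal{A}^2=\Big(\frac{3}{32\pi}\Big)^2\lim_{v\to0}
\frac{|T|^2\,|1-XJ|^2}{C^2}\bigg|_{{\rm through}\ \alpha^2}
=\frac92\,|B(4M^2)|^2+O(\alpha^3).
\end{equation}
This can also be written as a rule for discarding singular terms. Using
$\re J=-\alpha\ln2v+\ldots$ and
$\im J=v+\pi\alpha/2+\pi^2\alpha^2/(12v)+\ldots$, one finds
\begin{equation}\label{rule}
\mathcal{A}^2=\Big(\frac{3}{32\pi}\Big)^2\,
\frac{1+\pi\alpha\,\im X+\frac{5}{12}\pi^2\alpha^2|X|^2}
{\big[\,C^2/|T|^2\,\big]_{\rm thr}}+O(\alpha^3).
\end{equation}

Inserting Eqs.~(\ref{Zprime})--(\ref{Bpole}) and (\ref{matchA}) into
Eq.~(\ref{residue}), we arrive at our main result. The width is given by
Eq.~(\ref{width}) with
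\begin{equation}\label{final}
K_n=-2\alpha\,a\,L_n+3\alpha^2a^2\,Q_n-\frac{\alpha^2}{4n^2}\,(6+\beta)
+O(\delta^3).
\end{equation}
The quantities $L_n$, $Q_n$, $\beta$, $a$ and $\mathcal{A}$ are defined in
Eqs.~(\ref{LQ}), (\ref{beta}), (\ref{matchX}) and (\ref{matchA}). For the
ground state,
\begin{equation}\label{ground}
K_1=-2\alpha a\,(\ln\alpha-1)
+3\alpha^2a^2\Big[(\ln\alpha-1)^2-\frac{\pi^2}{6}-\frac74\Big]
-\frac{\alpha^2}{4}\,(6+\beta)+O(\delta^3).
\end{equation}
The regulator and the effective couplings have dropped out, and the chiral
expansion has not been used.

The same equations give the total width $\Gamma=-2\,\im z$ of the ground state.
This state cannot radiate into a lower level, so the coefficients in $Z(X)$ are
real. Moreover, $\im X$ at the pole differs from its value at $\re z$ only by
$O(\delta^{7/2})$. Thus $\Gamma=2|Z'|\,\im X+O(\delta^{13/2})$, with $X$ taken
at the real energy. The vector $\xi=(1,iv_0B)^T$ satisfies $R\xi=(X,B)^T$ by
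Eq.~(\ref{BX}). The imaginary part of $\xi^\dagger R\,\xi$ then gives
\begin{equation}
\im X=v_0|B|^2+Y,\qquad Y=\xi^\dagger(\im R)\,\xi=O(\alpha^2).
\end{equation}
The first term reproduces Eq.~(\ref{residue}). The second describes
annihilation into photons. Indeed, above threshold Eq.~(\ref{S}) implies
$1-|S_{++}|^2-|S_{+0}|^2=4vC^2Y/|1-XJ|^2$. Three photons are forbidden, so
through order $\alpha^3$ the quantity $Y$ is fixed by the $S$-wave cross
section $\sigma_{\gamma\gamma}$ for $\pi^+\pi^-\to\gamma\gamma$. It changes by
$O(\delta^4)$ between threshold and the bound state. We conclude that
\begin{equation}\label{total}
\Gamma=\Gamma_{1,2\pi^0}+M\alpha^3\,Y\,\big[1-2\alpha a(\ln\alpha-1)\big]
+O(\delta^{13/2}),\qquad
Y=\lim_{v\to0}\frac{p^2\sigma_{\gamma\gamma}\,|1-XJ|^2}{4\pi vC^2},
\end{equation}
where the limit is taken after expanding through $\alpha^3$. For point-like
pions at lowest order, $2v\sigma_{\gamma\gamma}=2\pi\alpha^2/M^2$. This gives
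$Y=\alpha^2/4$ and the familiar two-photon width $M\alpha^5/4$. The effect of
pion structure at that order was studied in Ref.~\cite{HN}.

We have checked the result in four ways. The first check is the reduction to
Refs.~\cite{GGLR,Schweizer}. Their amplitude, which we call $\mathcal{A}_0$, is
defined through a real part rather than a modulus. With one photon,
$[C\tau_{+0}]_{\rm thr}=B(1+3i\pi\alpha X/4)$, whose real part is
$\re B+O(\delta^{3/2})$. Equation~(\ref{BX}) therefore gives
\begin{equation}
\mathcal{A}^2=\mathcal{A}_0^2\Big[1+\frac{\Delta}{9M^2}(a_0+2a_2)^2\Big]
+O(\delta^{3/2}).
\end{equation}
Together with the first term of Eq.~(\ref{final}), this is their correction
factor, for every $n$.

Second, Eqs.~(\ref{znu}), (\ref{Z}) and (\ref{matchX}) at $a_{\rm el}=0$ give
the electromagnetic level shift
\begin{equation}
M\alpha^4\Big[\frac{11}{64n^4}-\frac{3}{8n^3}
+\frac{M^2\langle r^2\rangle}{6n^3}\Big].
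\end{equation}
It agrees with Eq.~(18) of the first paper in Ref.~\cite{Schweizer}, taken at
equal masses. This tests the reduction of the Breit equation and the constant
$3/4$ in Eq.~(\ref{matchX}).

Third, Eq.~(\ref{Coulomb}) also holds for the $S$-states of positronium, where
the spin-dependent forces are local at this order. The known levels correspond
to $a=\alpha$ for the singlet and $a=-\alpha/6$ for the triplet.
Equation~(\ref{final}) then gives the corrections $-2\alpha^2\ln\alpha$ and
$\frac13\alpha^2\ln\alpha$ to the two decay rates, in agreement with
Ref.~\cite{Ps}.

Fourth, the highly excited levels must join the continuum. Equation~(\ref{J})
at $v\to0$ and fixed $\alpha$ gives $J=-\alpha(L_\infty-i\pi)$, with
$L_\infty=\gamma_E+\ln\alpha$. The expansion of $|1-aJ|^{-2}$ through
$\alpha^2$ indeed coincides with $1+K_n$ at $n\to\infty$. Note that of the
second-order terms in $K_n$, the geometric summation of Coulomb
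logarithms~\cite{HR} generates only $3\alpha^2a^2L_n^2$.

All inputs for $K_n$ are available. We take $a_0=0.220(5)$, $a_2=-0.0444(10)$,
$b_0=0.276$ and $b_2=-0.0803$ from Ref.~\cite{CGL}, which gives $\beta=2.8$.
One-loop ChPT~\cite{KN} gives $\re a_{\rm el}=(2a_0+a_2)/3+2\epsilon'_\pi$.
Following Ref.~\cite{Schweizer}, we use $\epsilon'_\pi=0.0037(8)$ and
$\langle r^2\rangle=0.452~{\rm fm}^2$. Then
$a=0.1319+0.0074+0.0049=0.144(4)$, and
\begin{equation}
K_1=(11.39+0.64+0.43+0.11-0.12)\times10^{-3}=(1.24\pm0.03)\times10^{-2}.
\end{equation}
The first entry is the known first-order term. The next two come from isospin
breaking in $a_{\rm el}$ and from the term proportional to
$3/4-M^2\langle r^2\rangle/3$ in Eq.~(\ref{matchX}). The last two are the
second and third terms of Eq.~(\ref{ground}). For the first excited state,
$K_2=(1.08\pm0.03)\times10^{-2}$.

The second-order terms in $K_1$ add up to $1.1\times10^{-3}$. This is about
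$20\,\alpha^2$ and three times the parametric error of $K_1$. It is nevertheless
far below the error of the predicted lifetime, $(2.9\pm0.1)$~fs~\cite{GLRG},
which is dominated by $\mathcal{A}$. For the bound-state correction, the
expectation of Ref.~\cite{GGLR} is thus borne out at the present precision.

A prediction of the lifetime at the per-mille level would need more than
Eq.~(\ref{final}). Besides more precise scattering lengths, it needs the
isospin-breaking part of $\mathcal{A}$ beyond order $e^2p^2$~\cite{KU}. That is
a calculation in the scattering sector, which we have not carried out. It also
needs electron vacuum polarization, which lies outside the present framework
and increases the width by $0.31\%$ at leading order~\cite{VP}.

To summarize, the $S$-wave of the $\pi^+\pi^-$ system reduces through second
order to a Coulomb problem with an analytic boundary condition. This determines
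the $2\pi^0$ width of every $S$-state, Eqs.~(\ref{width}) and (\ref{final}),
and the total width of the ground state, Eq.~(\ref{total}), in terms of
on-shell amplitudes. The remainder is of order $\delta^{13/2}$, where radiative
corrections of the Lamb type first enter.

\begin{thebibliography}{99}

\bibitem{DIRAC}
B.~Adeva \emph{et al.}, Phys. Lett. B \textbf{704}, 24 (2011).

\bibitem{Deser}
S.~Deser, M.~L.~Goldberger, K.~Baumann and W.~Thirring, Phys. Rev.
\textbf{96}, 774 (1954);
J.~L.~Uretsky and T.~R.~Palfrey, Phys. Rev. \textbf{121}, 1798 (1961);
S.~M.~Bilenky, V.~H.~Nguyen, L.~L.~Nemenov and F.~G.~Tkebuchava, Yad. Fiz.
\textbf{10}, 812 (1969).

\bibitem{CGL}
G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl. Phys. B \textbf{603}, 125
(2001).

\bibitem{GGLR}
A.~Gall, J.~Gasser, V.~E.~Lyubovitskij and A.~Rusetsky, Phys. Lett. B
\textbf{462}, 335 (1999), hep-ph/9905309.

\bibitem{BS}
H.~Jallouli and H.~Sazdjian, Phys. Rev. D \textbf{58}, 014011 (1998);
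M.~A.~Ivanov, V.~E.~Lyubovitskij, E.~Z.~Lipartia and A.~G.~Rusetsky,
Phys. Rev. D \textbf{58}, 094024 (1998).

\bibitem{NR}
X.~Kong and F.~Ravndal, Phys. Rev. D \textbf{59}, 014031 (1999);
\textbf{61}, 077506 (2000);
B.~R.~Holstein, Phys. Rev. D \textbf{60}, 114030 (1999);
D.~Eiras and J.~Soto, Phys. Rev. D \textbf{61}, 114027 (2000).

\bibitem{GLRG}
J.~Gasser, V.~E.~Lyubovitskij, A.~Rusetsky and A.~Gall, Phys. Rev. D
\textbf{64}, 016008 (2001).

\bibitem{Schweizer}
J.~Schweizer, Phys. Lett. B \textbf{587}, 33 (2004), hep-ph/0401048;
Eur. Phys. J. C \textbf{36}, 483 (2004), hep-ph/0405034.

\bibitem{Review}
J.~Gasser, V.~E.~Lyubovitskij and A.~Rusetsky, Phys. Rept. \textbf{456}, 167
(2008).

\bibitem{HR}
H.-W.~Hammer and A.~Rusetsky, arXiv:2609.06624. For earlier use of this
summation, see V.~Baru, E.~Epelbaum and A.~Rusetsky, Eur. Phys. J. A
\textbf{42}, 111 (2009).

\bibitem{Trueman}
T.~L.~Trueman, Nucl. Phys. \textbf{26}, 57 (1961);
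G.~Rasche and W.~S.~Woolcock, Nucl. Phys. A \textbf{381}, 405 (1982).
The third order is used in \emph{Level shifts of exotic deuterium atoms from
effective range parameters}, arXiv:2501.14407.

\bibitem{Todorov}
I.~T.~Todorov, Phys. Rev. D \textbf{3}, 2351 (1971); see also E.~Br\'ezin,
C.~Itzykson and J.~Zinn-Justin, Phys. Rev. D \textbf{1}, 2349 (1970).

\bibitem{Gashi}
A.~Gashi, G.~C.~Oades, G.~Rasche and W.~S.~Woolcock, hep-ph/0108116.

\bibitem{top}
K.~Melnikov and A.~Yelkhovsky, Nucl. Phys. B \textbf{528}, 59 (1998);
A.~H.~Hoang and T.~Teubner, Phys. Rev. D \textbf{58}, 114023 (1998);
A.~A.~Penin and A.~A.~Pivovarov, hep-ph/9904278.

\bibitem{CL}
W.~E.~Caswell and G.~P.~Lepage, Phys. Lett. B \textbf{167}, 437 (1986);
G.~P.~Lepage, nucl-th/9706029.

\bibitem{counting}
P.~Labelle, Phys. Rev. D \textbf{58}, 093013 (1998);
M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B \textbf{522}, 321 (1998);
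A.~Pineda and J.~Soto, Phys. Rev. D \textbf{59}, 016005 (1999).

\bibitem{HN}
H.-W.~Hammer and J.~N.~Ng, Eur. Phys. J. A \textbf{6}, 115 (1999).

\bibitem{Ps}
W.~E.~Caswell and G.~P.~Lepage, Phys. Rev. A \textbf{20}, 36 (1979);
I.~B.~Khriplovich and A.~S.~Yelkhovsky, Phys. Lett. B \textbf{246}, 520 (1990).
The singlet coefficient is that of the second paper.

\bibitem{KN}
M.~Knecht and A.~Nehme, Phys. Lett. B \textbf{532}, 55 (2002).

\bibitem{KU}
M.~Knecht and R.~Urech, Nucl. Phys. B \textbf{519}, 329 (1998).

\bibitem{VP}
P.~Labelle and K.~Buckley, hep-ph/9804201;
D.~Eiras and J.~Soto, Phys. Lett. B \textbf{491}, 101 (2000).

\end{thebibliography}
\end{document}
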